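\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Extensive connectivity and diverging sensitivity in networks with adaptive thresholds and rewiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze Rohlf's model of Random Threshold Networks, in which a node responds to its own activity by rewiring (probability $p$) or by shifting its threshold (probability $1-p$). Simulations suggested a $p$-independent connectivity for $p<1$, an in-degree exponent $3/4$ for $p\to1$, and criticality for large $N$. We prove, for the co-evolving network itself and for every fixed $0<p<1$, that the connectivity is extensive. Averaged over any run much longer than $N^3$ cycles it is at least $(1/2-o(1))N$, and the limiting in-degree density is nondecreasing. The damage one step after a one-bit perturbation of a random state is $N^{1/2-o(1)}$, whereas criticality requires the value $1$. It still diverges if attempts to duplicate a link are discarded. Finally, we solve the annealed model for large $N$. Its in-degree distribution crosses over from uniform to a power law with exponent $1/2$ as $p\to1$, while its connectivity stays between $N/3$ and $N/2$.
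\end{abstract}

\maketitle

Cells and neurons keep their activity within a working range by more than one means. They can change the set of signals they receive, and they can change how much signal it takes to switch them on. Since each unit is an input to others, such local regulation shapes both the topology and the dynamics of the whole network. A long-standing question is whether it can hold a network near the order-disorder transition of Boolean dynamics \cite{Kauffman,DP}.

For rewiring alone, simulations indicate that it can. If frozen nodes gain inputs and active nodes lose them, sparse and nearly critical networks emerge \cite{BR,LB}. Rohlf \cite{Rohlf} added adaptive thresholds, with a parameter $p$ giving the probability of rewiring. For all $p<1$ he found a much larger steady-state connectivity that did not depend on $p$, namely $\bar K_{evo}\approx43.5$ for $N=512$. He also reported in-degree distributions approaching $k^{-3/4}$ for $p\to1$, and evidence of criticality for large $N$. These numerical findings remain the accepted description of the model \cite{Review,Haruna}. The analytic theories known to us concern other rules, which adapt only the wiring, and they use pair or annealed approximations \cite{Droste,Haruna}.

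Two earlier ideas suggest what a second adaptive variable might do. Cannon and Miller \cite{CM} showed that two feedback loops which sense one firing rate, but have different targets, can drive their variables apart without bound (``wind-up''). Sormunen, Gross and Saram\"aki \cite{SGS} observed that an adaptive network can drift along a manifold of critical states.

Here we show that Rohlf's rule contains a stochastic form of wind-up. One combination of in-degree and threshold performs an unbiased random walk, whatever the rest of the network does. We combine this with a bound on the input fields that holds for all $2^N$ network states at once. The result is a proof, without any mean-field assumption, that the connectivity is of order $N$ for every $0<p<1$, with a lower bound independent of $p$. By the standard one-step damage criterion, the evolved networks move away from criticality as $N$ grows. For the annealed model we obtain the entire limiting in-degree distribution.

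{\em Dynamics.} There are $N$ nodes with states $\sigma_i=\pm1$ and weights $c_{ij}\in\{0,\pm1\}$, where $j=i$ is allowed. Node $i$ has in-degree $k_i=\#\{j:c_{ij}\ne0\}$ and an integer threshold $h_i\ge0$, written $|h_i|$ in \cite{Rohlf}. All nodes are updated in parallel:
\begin{equation}
\sigma_i(t+1)=+1\quad\text{if and only if}\quad \sum_jc_{ij}\sigma_j(t)>h_i .
\end{equation}

The {\em sensitivity} $\lambda$ of a network is the mean Hamming distance, after one update, between a uniformly random state and a copy with one random bit flipped. The usual criterion for criticality is $\lambda=1$ \cite{DP,SK,RohlfLine}. An input is decisive when exactly $\lfloor(k+h)/2\rfloor$ of the other $k-1$ terms in the sum are positive. Hence (cf.\ \cite{RohlfLine})
\begin{equation}\label{sens}
\lambda=\frac1N\sum_i\lambda(k_i,h_i),\qquad
\lambda(k,h)=\frac{k}{2^{k-1}}\binom{k-1}{\lfloor (k+h)/2\rfloor}.
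\end{equation}
The central binomial coefficient gives $\lambda=O(\sqrt N)$ for every threshold network.

{\em Topology evolution.} Let $0<p<1$ and $q=1-p$. One {\em cycle} of the algorithm of \cite{Rohlf} has four steps.
\begin{enumerate}
\item Perform $T$ updates. Call a node {\em frozen} if it has the same value in the last $L$ states, and {\em active} otherwise. Here $2\le L\le T$; in \cite{Rohlf}, $L=T/2$.
\item Select a node uniformly at random.
\item With probability $p$, the node makes a {\em rewiring attempt}. If active, it loses a uniformly chosen input. If frozen, it gains an input from a random new source, with weight $\pm1$ chosen by a fair coin.
\item Otherwise the node adapts its threshold: $h\to h+1$ if it is active, and $h\to\max(h-1,0)$ if it is frozen.
\end{enumerate}
Reference \cite{Rohlf} prescribes $k\to k+1$ for a frozen node and does not discuss duplicate links. We call this the {\em literal rule}: an addition fails only if $k=N$. We also treat the {\em rejection rule}, in which the source is drawn from all $N$ nodes and the attempt is dropped if that link exists already. An addition thus fails with probability $f(k)=\one_{k=N}$ or $f(k)=k/N$, respectively.

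The initial state and network are arbitrary, subject to $h_i\le k_i$. This includes the start $h_i=0$ of \cite{Rohlf}. An active node has taken the value $+1$, so it has $k>h$. The inequality $h\le k$ is therefore preserved.

We consider a run of $\tau N$ cycles, in which each node is selected $\tau$ times on average. The bracket $\langle\cdot\rangle$ denotes the average over nodes, cycles and realizations, and $P$ is the associated probability. Thus $\langle k\rangle$ is the evolved connectivity $\bar K_{evo}$. Since the initial network is arbitrary, any transient may be discarded first.

Let $A$ and $F=1-A$ indicate that a node is active or frozen in the current cycle. If that node is selected, a function $u=u(k,h)$ changes on average by
\begin{align}
\G u={}&A\,\bigl\{p[u(k-1,h)-u]+q[u(k,h+1)-u]\bigr\}\nonumber\\
&+F\,\bigl\{p(1-f(k))[u(k+1,h)-u]+q\one_{h>0}[u(k,h-1)-u]\bigr\}.
\end{align}
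Each node is selected with probability $1/N$, independently of the past. Summing the mean increments over the run gives
\begin{equation}\label{tele}
|\langle\G u\rangle|\le\frac{\max u-\min u}{\tau}.
\end{equation}

{\em Results.} Our main result concerns the algorithm just described, with its deterministic dynamics on the evolving network.

\begin{theorem}\label{main}
Fix $0<p<1$. Let $N\to\infty$ with $\tau/N^2\to\infty$ and $L=o(\ln N/\ln\ln N)$, for example with $T$ fixed.

(a) Under the literal rule, every limit law of $k/N$ consists of a nondecreasing density on $[0,1)$ and possibly an atom at $1$. In particular,
\begin{equation}
P(k\le xN)\le x+o(1)\quad(0\le x<1),\qquad \langle k\rangle\ge\bigl(\tfrac12-o(1)\bigr)N .
\end{equation}
Under the rejection rule, $P(k\le R)\to0$ for every $R=o(\sqrt N)$.

(b) Under either rule, $P(h^2\le\Lambda k)\to1$ whenever $\Lambda/(L\ln\ln N)\to\infty$.

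(c) With probability tending to one, the network at a uniformly chosen cycle has $\lambda=N^{1/2-o(1)}$ under the literal rule, and $\lambda\ge N^{1/4-o(1)}$ under the rejection rule.
\end{theorem}

The growth of the connectivity is governed by the quantity
\begin{equation}
M=qk+ph,\qquad 0\le M\le k .
\end{equation}
An active node changes $M$ by $-q$ with probability $p$ and by $+p$ with probability $q$. For a frozen node both signs are reversed, unless a move is blocked. In either case the step has mean $0$ and variance $pq$. The activity therefore drops out, and Taylor's formula gives
\begin{equation}\label{key}
\frac{\G\phi(M)}{pq}=\frac12\phi''(M)+\epsilon_\phi+F\one_{h=0}\,D^-\phi-Ff(k)\,D^+\phi,
\qquad|\epsilon_\phi|\le\frac16\sup|\phi'''| .
\end{equation}
The last two terms correct for the blocked moves. In them, $D^-\phi$ and $D^+\phi$ are the averages of $\phi'$ over $[M-p,M]$ and $[M,M+q]$.

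Taking $\phi(M)=M$ yields a sum rule that every stationary state must satisfy:
\begin{equation}\label{sum}
\langle F\one_{h=0}\rangle=\langle Ff(k)\rangle .
\end{equation}
Each blocked attempt to lower a zero threshold pushes $M$ upwards, and only failed additions can compensate. Under the literal rule, frozen nodes with $h=0$ are thus exactly as frequent as frozen nodes that receive input from the entire network. This already has consequences at finite size.

\begin{proposition}\label{finite}
Under the literal rule, for all $N,T,L,\tau$ and all $1\le R\le qN+1$,
\begin{equation}
\langle k\rangle\ge\frac R2-\frac{R^3}{6pq\tau}-\frac43 .
\end{equation}
In particular, $\langle k\rangle\ge\frac13\min(\sqrt{pq\tau},\,qN)-\frac43$.
\end{proposition}

{\em Proof.} Let $\phi'(m)=(m+1)\max(R-1-m,0)$ for $m\ge-1$. Then $D^-\phi\ge0$. Also $D^+\phi=0$ at $k=N$, because there $M\ge qN\ge R-1$. The function $\phi$ is the sum of a convex function and a cubic with second derivative $R-2-2m$. By Jensen's inequality, the convex part does not decrease on average under a step of mean zero. Hence $\G\phi/(pq)\ge R/2-M-4/3$. Now use (\ref{tele}), $\max\phi-\min\phi\le R^3/6$ and $k\ge M$. For the last claim take $R=\min(\sqrt{pq\tau},qN+1)$; the claim is trivial if this is below $1$. $\square$

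For $N=512$ and $p=0.3$, the long-run connectivity therefore exceeds $178$. The reported value $43.5$ cannot be a steady state of the literal rule. It must reflect either a transient or some restriction on additions, which is why we include the rejection rule.

The same identity constrains the whole distribution of $M$.

\begin{lemma}\label{law}
Fix $p$ and let $\tau/N^2\to\infty$. Suppose that $R=qN$ with the literal rule, or that $R\to\infty$ and $R=o(\sqrt N)$ with either rule. Then every limit law $\mu$ of $M/R$ on $[0,\infty]$ has a nondecreasing density on $[0,1)$, and $\mu[0,x]\le x$ for $x<1$.
\end{lemma}

{\em Proof.} Let $\psi\ge0$ be smooth with compact support in $(-\infty,1)$, and take $\phi'(m)=\psi(m/R)$. Insert (\ref{key}) into (\ref{tele}) and drop the nonnegative term with $D^-\phi$. This gives
\begin{equation}
\langle\psi'(M/R)\rangle\le2R\,\langle f(k)D^+\phi\rangle+O(1/R+R^2/\tau).
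\end{equation}
The factor $D^+\phi$ is bounded and vanishes unless $M<R$, which forces $k<R/q$. In the first case $f(k)=0$ there. In the second case $f(k)\le R/(qN)$, and the term is $O(R^2/N)=o(1)$.

Hence $\int\psi'\,d\mu\le0$ for all such $\psi$. The distributional derivative of $\mu$ is thus nonnegative on $(-\infty,1)$, so $\mu$ has a nondecreasing density there. The function $\mu[0,x]$ is then convex, vanishes at $0$ and is at most $1$. It is therefore at most $x$. $\square$

Given $R_0=o(\sqrt N)$, apply the lemma with $R_0\ll R\ll\sqrt N$. Since $k\ge M$,
\begin{equation}\label{large}
P(k\le R_0)\to0\qquad\text{for every }R_0=o(\sqrt N),
\end{equation}
under either rule. This is the last statement of Theorem \ref{main}(a).

So far the network dynamics has played no role. It is needed to decide how $M$ is shared between in-degree and threshold. For independent random signs the input field would be of order $\sqrt k$, and a node with $h\gg\sqrt k$ would be frozen. In the evolved network, however, the links have been selected by a dynamics that depends on their signs. The next lemma overcomes this dependence.

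\begin{lemma}\label{field}
Fix $p$. If $\tau\ge N^2$ and $\Lambda/(L\ln\ln N)\to\infty$, then $P(A=1,\ h^2\ge\Lambda k)\to0$ under either rule.
\end{lemma}

{\em Proof.} Cut the run into blocks of between $N^3$ and $2N^3$ cycles. It suffices to treat one block with an arbitrary initial configuration. Attempts are counted from the start of the block. Fix $\eta\in(0,1)$.

{\em (i) Most active nodes have renewed their inputs.} Suppose a node has made $\nu$ rewiring attempts, and let $\rho_l$ be the number of removals among the last $l$ of them. Call the node {\em renewed} if
\begin{equation}
\nu\ge N^{3/2}/\sqrt\eta\qquad\text{and}\qquad\rho_l+1\ge\eta(l+1)\quad\text{for }0\le l\le\nu .
\end{equation}
A removal made while the second condition fails is the last element of an interval of attempts in which the proportion of removals is below $\eta$. Choose such intervals greedily, working backwards from the end of the block. They are disjoint and cover all these removals. These removals therefore make up at most a fraction $\eta$ of the node's attempts. The first condition fails for at most $N^{3/2}/\sqrt\eta+1$ attempts.

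In each cycle a node makes an attempt with probability $p/N$, independently of its status, and every attempt of an active node is a removal. The expected number of attempts per node is at least $pN^2$. Thus
\begin{equation}\label{stale}
P(A=1,\ \text{not renewed})\le\eta+o(1).
\end{equation}

{\em (ii) The field of a renewed node.} Fix a vector $s\in\{\pm1\}^N$ and follow $X=\sum_jc_{ij}s_j$. A removal at degree $d$ maps $X$ to $(1-1/d)X+\xi$. Any other attempt maps $X$ to $X+\xi$. Given the past, $\xi$ has mean zero and lies in an interval of length $2$.

Number the noise terms backwards from the present as $\xi_1,\dots,\xi_\nu$. Let $\alpha_l$ be the product of the factors $1-1/d$ over the removals among the last $l$ attempts. Then
\begin{equation}
X=\alpha_\nu X_{ini}+\sum_{l=1}^\nu\alpha_{l-1}\xi_l,\qquad1=\alpha_0\ge\alpha_1\ge\dots\ge0 .
\end{equation}
Let $k\ge1$ be the present degree. The $j$-th most recent removal took place at degree at most $k+j$. For a renewed node it follows that
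\begin{equation}
\alpha_l\le\prod_{j=1}^{\rho_l}\Bigl(1-\frac1{k+j}\Bigr)=\frac{k}{k+\rho_l}\le\frac{k}{\eta(l+1)} .
\end{equation}
Put $G_i(s)=\max_{1\le l\le\nu}|\xi_1+\dots+\xi_l|/\sqrt l$. Summation by parts gives
\begin{equation}
\Bigl|\sum_l\alpha_{l-1}\xi_l\Bigr|\le G_i(s)\sum_l\alpha_{l-1}\bigl(\sqrt l-\sqrt{l-1}\bigr)
\le G_i(s)\int_0^\infty\min\Bigl(1,\frac{k}{\eta y}\Bigr)\frac{dy}{2\sqrt y}=2G_i(s)\sqrt{k/\eta}.
\end{equation}
Moreover, $\alpha_\nu|X_{ini}|\le kN/(\eta\nu)\le\sqrt{k/\eta}$. Hence, for every realization and every $s$,
\begin{equation}\label{path}
|X|\le\bigl(2G_i(s)+1\bigr)\sqrt{k/\eta}.
\end{equation}

{\em (iii) A bound for all states at once.} Fix a cycle and a level $g>0$. Condition on the selected nodes and on the choices between rewiring and threshold adaptation throughout the block. The times of all attempts are then deterministic. For fixed $s$, the terms $\xi$ of all nodes, in temporal order, remain martingale differences. By Hoeffding's lemma \cite{Hoeffding} they satisfy $E[e^{\theta\xi}\mid\text{past}]\le e^{\theta^2/2}$.

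Suppose $G_i(s)\ge g$, with the maximum attained at $l$, and set $j_i=\lceil\log_2l\rceil$. Consider the partial sums of $\xi$, taken forwards in time, over the last $\min(2^{j_i},\nu)$ attempts of node $i$. The sum $\xi_1+\dots+\xi_l$ is a difference of two of them. So one of them reaches the absolute value $b_i=g\sqrt{2^{j_i}/8}$.

Now fix $s$ and a set $U$ of nodes, together with a scale $j_i$ and a sign for each $i\in U$. Let $S_i$ be the signed partial sum, stopped when it first reaches or exceeds $b_i$. Let $n_i\le2^{j_i}$ be its number of terms, and put $\theta_i=b_i2^{-j_i}$. Only one node moves per cycle, so
\begin{equation}
\prod_{i\in U}\exp\bigl(\theta_iS_i-\theta_i^2n_i/2\bigr)
\end{equation}
is a supermartingale with initial value $1$. If all sums reach their levels, it ends at a value of at least $e^{|U|g^2/16}$. This event therefore has probability at most $e^{-|U|g^2/16}$.

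There are $O(\ln N)$ scales. The number of choices of $s$, $U$, scales and signs is thus $e^{O(N\ln\ln N)}$. By a union bound, there is an absolute constant $C$ such that, for large $N$ and with probability at least $1-e^{-N}$,
\begin{equation}\label{count}
\#\{i:G_i(s)\ge g\}\le\frac{CN\ln\ln N}{g^2}\qquad\text{for all }s\in\{\pm1\}^N .
\end{equation}

{\em (iv) Conclusion.} An active node has $X>h$ at one of the $L$ network states that produce the observed states. If it is renewed and $h^2\ge\Lambda k$, then (\ref{path}) gives $G_i(s)\ge\sqrt{\eta\Lambda}/3$ at that state, for large $N$. Because (\ref{count}) holds for all $s$, it applies to these $L$ states, however they depend on the weights. With (\ref{stale}) we obtain
\begin{equation}
P(A=1,\ h^2\ge\Lambda k)\le\eta+\frac{9CL\ln\ln N}{\eta\Lambda}+o(1).
\end{equation}
Let $N\to\infty$ and then $\eta\to0$. $\square$

{\em Proof of Theorem \ref{main}.} (b) We may assume $\Lambda\le\ln N$. Put $\Lambda'=\Lambda/2$ and
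\begin{equation}
u=\max\bigl(h-1-\sqrt{\Lambda'(k+\Lambda')},\,0\bigr).
\end{equation}
Any move changes $u$ by at most $1$. An active node can raise $u$ only if $h^2\ge\Lambda'k$. A frozen node never raises $u$, and if $u\ge1$ it lowers $u$ by $1$ with probability $q$. Thus $\G u\le A\one_{h^2\ge\Lambda'k}-qF\one_{u\ge1}$, and (\ref{tele}) gives
\begin{equation}
q\,P(F=1,\ u\ge1)\le P(A=1,\ h^2\ge\Lambda'k)+N/\tau .
\end{equation}
The right side tends to zero by Lemma \ref{field}, which also covers the active nodes with $u\ge1$. Hence $h<2+\sqrt{\Lambda'(k+\Lambda')}$ with probability tending to one. By (\ref{large}) we may also assume $k\ge N^{1/3}$, and then $h^2\le\Lambda k$ for large $N$.

(a) By (b), $k/N-M/(qN)=-ph/(qN)$ tends to zero in probability. So $k/N$ and $M/(qN)$ have the same limit laws, and Lemma \ref{law} applies. Integrating $P(k>xN)\ge1-x-o(1)$ over $x$ gives the bound on $\langle k\rangle$.

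(c) Choose $\Lambda$ with $L\ln\ln N\ll\Lambda\ll\ln N$. Put $k_*=N/\Lambda$ for the literal rule and $k_*=\sqrt N/\Lambda$ for the rejection rule. By (a) and (b), $P(k\ge k_*,\ h^2\le\Lambda k)\to1$. For such nodes, Stirling's formula in (\ref{sens}) gives
\begin{equation}
\lambda(k,h)=(1+o(1))\sqrt{2k/\pi}\;e^{-h^2/2k}\ge\tfrac12\sqrt{k_*}\,e^{-\Lambda/2}.
\end{equation}
By Markov's inequality, with probability tending to one at least half of the nodes in a random cycle are of this kind. Finally, $e^{\Lambda}=N^{o(1)}$, and $\lambda=O(\sqrt N)$ always holds. $\square$

Part (a) needs only $h=o(N)$. Its proof therefore extends to all windows $L=o(N/\ln\ln N)$, by choosing $L\ln\ln N\ll\Lambda\ll N$.

Why, then, do the simulated in-degree distributions resemble a power law as $p\to1$? For the literal rule at fixed $p$, Theorem \ref{main} excludes any decaying law for $k/N$. But if $q\lesssim N^{-1/2}$, the threshold term in $M$ is no longer negligible. For $N=512$ this range includes the values $p=0.95$ and $0.99$ used in \cite{Rohlf}. We can solve the crossover in the {\em annealed} model \cite{DP}, in which the signs of all links are redrawn at every update.

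In that model a node takes the value $+1$ independently at each update, with probability $r\le1/2$. Here $r$ is the probability that a sum of $k$ fair signs exceeds $h$. The pair $(k,h)$ is a Markov chain, and the node is active with probability
\begin{equation}
a=1-r^L-(1-r)^L,
\end{equation}
which increases with $r$. Fix $L\ge3$. There is a unique $z>0$ such that $a=1/2$ when $r$ is the probability that a standard Gaussian exceeds $z$.

\begin{theorem}\label{ann}
Consider any stationary law of the annealed model with the literal rule. Let $N\to\infty$, where $p\in[p_0,1)$ may depend on $N$ and $p_0>0$ is fixed. Then $(h-z\sqrt k)/\sqrt N\to0$ in probability. Uniformly in $0\le x\le1$,
\begin{equation}\label{cross}
P(k\le xN)=wx+(1-w)\sqrt x+o(1),\qquad w=\frac{q\sqrt N}{q\sqrt N+pz}.
\end{equation}
In particular, $\langle k\rangle/N=\frac13+\frac w6+o(1)$.
\end{theorem}

{\em Proof.} We first show concentration near the curve $h=z\sqrt k$, by a standard exponential drift argument \cite{Hajek}. Fix $0<\varepsilon<\min(z,1)$ and put
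\begin{equation}
v(k)=\sqrt{k+\varepsilon N},\qquad Y_+=h-(z+\varepsilon)v(k),\qquad Y_-=(z-\varepsilon)v(k)-h-z\sqrt{\varepsilon N}.
\end{equation}
The positive constants $c,C,\delta,\theta$ below depend only on $\varepsilon$, $L$ and $p_0$, and $N$ is large.

If $Y_+\ge0$, then $h\ge(z+\varepsilon)\sqrt k$ and $h\ge c\sqrt N$. Hence $a\le\frac12-\delta$, by the central limit theorem for $k\ge\sqrt N$ and by Chebyshev's inequality for smaller $k$. If $Y_-\ge0$, then $k\ge cN$ and $h\le(z-\varepsilon)\sqrt k$, so $a\ge\frac12+\delta$.

Active nodes raise $Y_+$ and lower $Y_-$, and frozen nodes do the opposite. A threshold move has size $1$. A link move has size between $c/\sqrt N$ and $C/\sqrt N$, and the sizes of an addition and a removal agree up to a factor $1+O(1/N)$. Put $\omega=q+N^{-1/2}$. The mean absolute increment and the mean square increment of $Y_\pm$ are at most $C\omega$ everywhere. Where $Y_\pm\ge0$, its mean increment is at most $-c\omega$, apart from blocked moves. Blocking only lowers the drift of $Y_-$. Where $Y_+\ge0$ we have $h>0$, so blocking occurs only at $k=N$. For small $\theta$, stationarity of $e^{\theta Y_\pm}$ therefore gives, after division by $\omega$,
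\begin{equation}
\langle e^{\theta Y_-}\rangle\le C,\qquad\langle e^{\theta Y_+}\rangle\le C+C\langle e^{\theta Y_+}\one_{k=N}\rangle .
\end{equation}

At $k=N$ we have $Y_+=h-H$, where $H=(z+\varepsilon)v(N)$. For $h\ge H$ we have $a\le\frac12-\delta$, whatever the value of $k$. The balance of threshold moves, $P(F=1,h=j+1)=P(A=1,h=j)$, then gives
\begin{equation}
P(h=j+1)\le\frac{1-2\delta}{1+2\delta}\,P(h=j)\qquad(j\ge H).
\end{equation}
So $\langle e^{\theta(h-H)}\rangle\le C$ for small $\theta$, and both $\langle e^{\theta Y_\pm}\rangle$ are bounded.

Outside an event of probability $O(e^{-\theta\sqrt{\varepsilon N}})$, both $Y_\pm$ are thus below $\sqrt{\varepsilon N}$. This implies $|h-z\sqrt k|\le(2z+3)\sqrt{\varepsilon N}$. Let $\varepsilon\to0$ slowly and put $R=qN+pz\sqrt N$. Outside an event of probability $o(1/N)$ we then have $h-z\sqrt k=o(\sqrt N)$, and hence
\begin{equation}\label{curve}
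M/R=w\,k/N+(1-w)\sqrt{k/N}+o(1).
\end{equation}
Outside that event, $h=0$ forces $M/R=o(1)$, and $k=N$ forces $M/R=1+o(1)$.

Let $\beta$ be the common value of the two sides of (\ref{sum}). Average (\ref{key}) with $\phi''(m)=\chi(m/R)$ and $\phi'(0)=0$, where $\chi$ and $\chi'$ are bounded. Since $D^\pm\phi=O(N)$, the exceptional event contributes $o(1)$. We find
\begin{equation}
\tfrac12\langle\chi(M/R)\rangle=R\beta\Bigl(\int_0^1\chi(y)\,dy+o(1)\Bigr)+o(1).
\end{equation}
The choice $\chi=1$ gives $R\beta\to1/2$. Hence $M/R$ converges in law to the uniform distribution on $[0,1]$. The map $x\mapsto wx+(1-w)\sqrt x$ is an increasing bijection of $[0,1]$, so (\ref{curve}) yields (\ref{cross}). Integrating over $x$ gives the mean. $\square$

At fixed $p$ we have $w\to1$, so the annealed model attains the bounds of Theorem \ref{main}(a). For $q\sqrt N\to0$, the limiting density of $x=k/N$ is $1/(2\sqrt x)$. The exponent $1/2$ has a simple origin: the threshold is spread uniformly, and the in-degree follows it as $k\approx h^2/z^2$.

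Across the whole crossover, the connectivity changes only from $N/2$ to $N/3$. A strong dependence of the distribution on $p$ thus coexists with a weak dependence of its mean, as observed in \cite{Rohlf}. At $p=1$ with $h=0$, by contrast, the annealed in-degree is a birth-death chain with $a\to1-2^{1-L}\ge3/4$ for large $k$. It has a geometric tail, uniformly in $N$, and $\langle k\rangle=O(1)$. In the annealed model the transition at $p=1$ is therefore a jump from bounded to extensive connectivity.

It remains to ask where the original, non-annealed evolution ends.

\begin{proposition}\label{end}
Let $0<p<1$, and let $N$, $T$ and $L$ be arbitrary. Under either rule, the process almost surely reaches a fixed point of a network with all $k_i=N$ and all $h_i=0$, and stays there.
\end{proposition}

{\em Proof.} In such a configuration every move is blocked. The state space is finite, so it suffices to give a path of positive probability to one of them.

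In each cycle, remove a link from an active node if there is one. Otherwise, lower a positive threshold. This decreases $\sum_i(k_i+h_i)$, so eventually a cycle occurs in which all nodes are frozen and all thresholds are zero. Since $L\ge2$, the state $\sigma$ is then a fixed point. Now add the missing links one at a time, with $c_{ij}=\sigma_i\sigma_j$. Each moves the field of node $i$ in the direction of $\sigma_i$, so $\sigma$ remains fixed. $\square$

This identifies all stationary states, but it gives no useful time scale. Indeed, the same proof applies to $p=1$ with zero thresholds, where simulations show long-lived sparse networks. The essential point of Theorem \ref{main} is that dense wiring and large sensitivity already prevail on the polynomial scale of $N^3$ cycles.

Several questions remain open. We have not determined the exact limit law in Theorem \ref{main}(a), and (\ref{cross}) is proved only for the annealed model. Under the rejection rule we have only a lower bound on the in-degree, which does not exclude the values measured at $N=512$. Part (c) is asymptotic in $N$, and it concerns one update from a random state. It does not determine the sensitivity along attractors, or the damage after $200$ updates that was measured in \cite{Rohlf}.

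In conclusion, adding threshold adaptation to activity-dependent rewiring releases a degree of freedom that the activity does not control. For the algorithm as stated in \cite{Rohlf}, and for every $0<p<1$, the diffusion of this variable produces a connectivity of at least $(1/2-o(1))N$. The sensitivity then grows with the largest exponent possible in a threshold network. Equation (\ref{key}) uses only the fact that both adaptations respond to the same binary signal. It therefore holds for any other definition of activity under which nodes without inputs count as frozen. To stay sparse, a network regulated in this way needs a further mechanism, such as a cost of links or a second, independent signal.

\end{document}
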